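\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nin}{\noindent}
\begin{document}

\begin{center}
{\bf AN ELEMENTARY PROOF OF THE CHARACTERIZATION\\
OF LIL BEHAVIOR IN BANACH SPACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\nin
Einmahl and Li characterized the Banach space valued random variables whose partial sums grow almost surely no faster than $\sqrt{nh(n)}$, where $h$ is nondecreasing and slowly varying. Their proof rests on Talagrand's concentration inequality with the sharp constants of Klein and Rio. We give a short, self-contained proof of this characterization, and of the general almost sure result behind it, with the same constants. The two ingredients are a variance bound for Yurinskii's martingale, based on a decomposition of Marchina, and Lindeberg's replacement argument on the real line.
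\end{abstract}

\bigskip\nin {\it Short title:} An elementary proof of the LIL in Banach space

\section{Introduction}

Throughout, $B$ is a real separable Banach space, $B_1^*$ is the unit ball of its dual $B^*$, and $X,X_1,X_2,\ldots$ are i.i.d.\ random variables in $B$ with partial sums $S_n$. We write $Lt=\log(t\vee e)$ and $LLt=L(Lt)$. The model for the results discussed here is the following law of the iterated logarithm (LIL) of Ledoux and Talagrand (1988).\medskip

\nin{\bf Theorem A} {\it The sequence $\{S_n/\sqrt{nLLn}\}$ is almost surely bounded if and only if it is bounded in probability, $\E\|X\|^2/LL\|X\|<\infty$, $\E X=0$, and $\E f^2(X)<\infty$ for all $f\in B^*$.}\medskip

Einmahl (1993) treated other normalizing sequences. Einmahl and Li (2008), building on their real-valued results of 2005, then proved that for every sufficiently regular sequence $c_n$, under the natural moment condition,
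\be \alpha_0\vee\beta_0\le\limsup_{n\to\infty}\|S_n\|/c_n\le\alpha_0+\beta_0\quad\mbox{a.s.}\label{intro}\ee
Here $\alpha_0$ is determined by the truncated weak second moments of $X$, and $\beta_0$ by the numbers $\E\|S_n\|$. For $c_n=\sqrt{2nLLn}$ and $\E\|X\|^2<\infty$ this is due to de Acosta, Kuelbs and Ledoux (1983).

The difficulty is to control the fluctuations of $\|S_n\|$ by weak rather than strong second moments. Ledoux and Talagrand (1988) did so by Gaussian randomization, and in their 1991 book by isoperimetry. Einmahl and Li derive a Fuk-Nagaev inequality from the sharp form of Talagrand's inequality which Klein and Rio (2005) obtained by the entropy method. For the lower bounds they use in addition a non-uniform Berry-Esseen estimate, a Borel-Cantelli type lemma of Pruitt, and an integrability theorem for suprema of normalized sums.

Our purpose is to show that none of these tools is needed. We prove (\ref{intro}) from Taylor's formula, the existence of subgradients, Doob's maximal inequality, the zero-one law and the Borel-Cantelli lemmas. The point is that every error of the order of the truncated third moment is summable along geometric subsequences. Up to such an error, the martingale $\E(\|S_n\|\mid X_1,\ldots,X_k)$ of Yurinskii (1974) can be compared with a single real normal variable whose variance is the weak variance.

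The closest earlier work in method is that of Marchina (2019, 2021). He splits the increments of this martingale into a linear term and a nonnegative remainder, and bounds the conditional mean of the remainder by exchangeability. Combining this with comparison inequalities for martingales, he obtains, among other things, Fuk-Nagaev inequalities with the optimal constant in the moderate deviation range. The splitting and the bound (\ref{mean}) below are his ideas; we reprove them in a few lines. We then interpolate the remainder between its first and third moments. After that the argument of Lindeberg (1922) is the only comparison required, and it gives the lower bound $\alpha_0$ as well.

\section{Statement of main results}

Theorems 1--3 below, and Theorem 5 in Sect.~4, are due to Einmahl and Li (2008) and carry the same numbers as in the arXiv version of that paper. Our conventions are $\inf\emptyset=\infty$, $0\cdot\infty=0$ and $\exp(-a/0)=0$ for $a>0$.

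Let $\mathcal H$ consist of the continuous, nondecreasing, slowly varying functions $h:[0,\infty)\to(0,\infty)$. For $h\in\mathcal H$ put $\Psi(x)=\sqrt{xh(x)}$ and $a_n=\Psi(n)$. Define
$$H(t)=\sup_{f\in B_1^*}\E f^2(X)I\{\|X\|\le t\},\qquad
C_0=\inf\Big\{c>0:\sum_{n=1}^\infty\frac1n\exp\Big(-\frac{c^2h(n)}{2H(a_n)}\Big)<\infty\Big\}.$$

\begin{theo}
Let $h\in\mathcal H$. Then $\limsup_{n}\|S_n\|/a_n<\infty$ a.s.\ if and only if
\be \E X=0,\qquad \E\Psi^{-1}(\|X\|)<\infty,\label{mom}\ee
the sequence $\{S_n/a_n\}$ is bounded in probability, and $C_0<\infty$.
\end{theo}

\begin{theo}
Let $h\in\mathcal H$. If (\ref{mom}) holds and $S_n/a_n\stackrel{\PP}{\to}0$, then $\limsup_{n}\|S_n\|/a_n=C_0$ a.s.
\end{theo}

The constant $C_0$ can be estimated without summing a series. Put $\mathcal H_1=\mathcal H$, and for $0\le q<1$ let $\mathcal H_q$ consist of those $h\in\mathcal H$ for which $h(t\exp((Lt)^\tau))/h(t)\to1$ as $t\to\infty$ whenever $0<\tau<1-q$.

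\begin{theo}
Let $h\in\mathcal H_q$, $0\le q\le1$, assume (\ref{mom}), and define $\lambda\in[0,\infty]$ by
$$\lambda^2=\limsup_{x\to\infty}\frac{2\Psi^{-1}(xLLx)}{x^2LLx}H(x).$$
Then $(1-q)^{1/2}\lambda\le C_0\le\lambda$. If also $S_n/a_n\stackrel{\PP}{\to}0$, then
$$(1-q)^{1/2}\lambda\le\limsup_{n\to\infty}\|S_n\|/a_n\le\lambda\quad\mbox{a.s.}$$
\end{theo}

For $h(t)=2LLt$ one has $h\in\mathcal H_0$ and $\lambda^2=\sup_{f\in B_1^*}\E f^2(X)$, so Theorem A is included.

In Sect.~3 we prove the one inequality that is needed. It is tailored to i.i.d.\ summands and third moments; we neither use nor reprove the more general Fuk-Nagaev inequality which Einmahl and Li employ as their tool. Sect.~4 contains the proof of (\ref{intro}), and Sect.~5 the deduction of Theorems 1--3. The letter $Z$ always denotes a standard normal variable.

\section{A maximal inequality of Fuk-Nagaev type}

We begin with Lindeberg's argument, in its well known martingale form.

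\begin{lem}\label{lind}
Let $(M_k,\F_k)_{0\le k\le n}$ be a real martingale with $M_0=0$ whose differences satisfy $\E(|d_k|^3\mid\F_{k-1})\le\kappa$ for a constant $\kappa$. Let $v_k$ be the essential supremum of $\E(d_k^2\mid\F_{k-1})$, and let $v=v_1+\cdots+v_n$. Suppose that $g\in C^2(\mathbb R)$ and that $g''$ is $K$-Lipschitz. If $g$ is convex, or if $\E(d_k^2\mid\F_{k-1})=v_k$ for all $k$, then
$$\E g(M_n)\le\E g(\sqrt v\,Z)+Kn\kappa/2 .$$
\end{lem}
{\bf Proof.} Put $g_k(x)=\E g(x+(v_{k+1}+\cdots+v_n)^{1/2}Z)$, so that $g_n=g$. Each $g_k''$ is $K$-Lipschitz, and it is nonnegative if $g$ is convex. Under either hypothesis, Taylor's formula at $x=M_{k-1}$ gives
\begin{align*}
\E(g_k(M_k)\mid\F_{k-1})&\le g_k(x)+\tfrac12g_k''(x)v_k+\tfrac16K\kappa,\\
g_{k-1}(x)=\E g_k(x+\sqrt{v_k}\,Z)&\ge g_k(x)+\tfrac12g_k''(x)v_k-\tfrac16Kv_k^{3/2}\E|Z|^3 .
\end{align*}
Since $v_k^{3/2}\le\kappa$ and $\E|Z|^3\le2$, we get $\E g_k(M_k)\le\E g_{k-1}(M_{k-1})+K\kappa/2$. Now sum over $k$. $\Box$\medskip

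For the rest of this section $Y,Y_1,Y_2,\ldots$ are i.i.d.\ mean zero random variables in $B$ with partial sums $T_m$, where $T_0=0$, and
$$\gamma=\E\|Y\|^3<\infty,\qquad w^2=\sup_{f\in B_1^*}\E f^2(Y),\qquad \varphi_m(x)=\E\|x+T_m\|,\ x\in B .$$
Each $\varphi_m$ is convex and $1$-Lipschitz. The next lemma is the step at which the weak variance $w^2$ takes the place of $\E\|Y\|^2$.

\begin{lem}\label{var}
For $m\ge1$ and $x\in B$, the variable $W=\varphi_{m-1}(x+Y)-\varphi_{m-1}(x)$ satisfies
$$|W|\le\|Y\|,\qquad (\mathrm{Var}\,W)^{1/2}\le w+\big(8\gamma\,\E\|T_m\|/m\big)^{1/4}.$$
\end{lem}
{\bf Proof.} The first bound is the Lipschitz property. Let $f$ be a subgradient of $\varphi_{m-1}$ at $x$, which exists by the Hahn-Banach theorem. Thus $f(y)\le\varphi_{m-1}(x+y)-\varphi_{m-1}(x)\le\|y\|$ for all $y\in B$. Hence $f\in B_1^*$ and
$$W=f(Y)+R,\qquad 0\le R\le2\|Y\|.$$
Take norms and expectations in the identity $x+T_m=m^{-1}\sum_{i=1}^m(x+T_m-Y_i)+T_m/m$. As $T_m-Y_i$ is distributed like $T_{m-1}$, this yields
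\be \E R=\varphi_m(x)-\varphi_{m-1}(x)\le\E\|T_m\|/m.\label{mean}\ee
Finally, $(\mathrm{Var}\,W)^{1/2}\le w+(\E R^2)^{1/2}$, and the Cauchy-Schwarz inequality gives $(\E R^2)^2\le\E R^3\,\E R\le8\gamma\,\E R$. $\Box$

\begin{theo}\label{ineq}
Let $n\ge1$ and $s\ge\sqrt n\,w+\big(8n\gamma\sum_{m=1}^n\E\|T_m\|/m\big)^{1/4}$. Then for all $t,\epsilon>0$,
$$\PP\Big\{\max_{k\le n}\|T_k\|\ge\E\|T_n\|+t+\epsilon\Big\}\le\epsilon^{-3}\Big(s^3\exp\Big(-\frac{t^2}{2s^2}\Big)+24n\gamma\Big).$$
\end{theo}
{\bf Proof.} Let $\F_k$ be generated by $Y_1,\ldots,Y_k$, and consider the martingale
$$M_k=\E(\|T_n\|\mid\F_k)-\E\|T_n\|=\varphi_{n-k}(T_k)-\E\|T_n\|.$$
By Jensen's inequality, $M_k\ge\|T_k\|-\E\|T_n\|$. Given $\F_{k-1}$, the difference $d_k$ has the law of $W-\E W$, where $W$ is as in Lemma \ref{var} with $m=n-k+1$ and $x=T_{k-1}$. So in Lemma \ref{lind} we may take $\kappa=8\gamma$, and by the inequalities of Minkowski and Cauchy-Schwarz,
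$$\sqrt v\le\sqrt n\,w+\Big(\sum_{m=1}^n\big(8\gamma\,\E\|T_m\|/m\big)^{1/2}\Big)^{1/2}\le s.$$
We use the convex test function $g(x)=(x-t)_+^3$, in the manner of Eaton (1974) and Pinelis (1994); here $K=6$. Doob's inequality for the submartingale $g(M_k)$ and Lemma \ref{lind} give
$$\epsilon^3\,\PP\Big\{\max_{k\le n}M_k\ge t+\epsilon\Big\}\le\E g(M_n)\le\E(sZ-t)_+^3+24n\gamma .$$
Using $(x+t)^2\ge x^2+t^2$, $x\ge0$, in the normal density, we see that $\E(sZ-t)_+^3\le\exp(-t^2/2s^2)\,\E(sZ)_+^3$. Since $\E Z_+^3\le1$, the theorem follows. $\Box$

\section{The almost sure bounds for general normalizing sequences}

Let $c_n$ be positive numbers such that
\be c_n/\sqrt n\ \mbox{ is nondecreasing}\label{RE}\ee
and such that for each $\epsilon>0$ there is an $m_\epsilon$ with
\be c_n/c_m\le(1+\epsilon)\,n/m,\qquad m_\epsilon\le m\le n.\label{REG}\ee
(Einmahl and Li also assume $c_n/\sqrt n\to\infty$, which we shall not need.) Put $\sigma_n^2=nH(c_n)/c_n^2$ and
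$$\alpha_0=\inf\Big\{\alpha>0:\sum_{n=1}^\infty\frac1n\exp\Big(-\frac{\alpha^2}{2\sigma_n^2}\Big)<\infty\Big\},\qquad\beta_0=\limsup_{n\to\infty}\E\|S_n\|/c_n.$$
Either number may be infinite.

\begin{theo}\label{main}
Assume (\ref{RE}), (\ref{REG}), $\E X=0$ and $\sum_n\PP\{\|X\|\ge c_n\}<\infty$. Then
$$\alpha_0\vee\beta_0\le\limsup_{n\to\infty}\|S_n\|/c_n\le\alpha_0+\beta_0\quad\mbox{a.s.}$$
\end{theo}

These assumptions are in force throughout the section. By Kolmogorov's zero-one law, $\limsup_n\|S_n\|/c_n$ is a.s.\ equal to a constant $\Lambda\in[0,\infty]$. Fix $\rho>1$ and let $n_j=\lceil\rho^j\rceil$. All errors will be expressed through
$$p_n=n\,\E\big(1\wedge\|X\|/c_n\big)^3,\qquad\delta_n=n\,\E\|X\|I\{\|X\|>c_n\}/c_n .$$
The following facts are standard; we include their short proof.

\begin{lem}\label{err}
We have $\sum_np_n/n<\infty$, $\sum_jp_{n_j}<\infty$ and $\delta_n\to0$.
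\end{lem}
{\bf Proof.} Let $N=\min\{n\ge1:c_n>\|X\|\}$. Then $\E N=1+\sum_n\PP\{\|X\|\ge c_n\}<\infty$. For $n\ge N$, (\ref{RE}) gives $\|X\|/c_n\le(N/n)^{1/2}$, so that $p_n\le\E(n\wedge N^{3/2}n^{-1/2})$. Splitting both series at $N$, we find that each is at most a constant times $\E N$. If $\|X\|>c_n$ and $n\ge m_1$, then $N>n$ and $n\|X\|/c_n\le nc_N/c_n\le2N$ by (\ref{REG}). Hence $\delta_n\le2\,\E NI\{N>n\}\to0$. $\Box$\medskip

For a sequence of numbers $s_j\ge0$ write
$$\Gamma(s_j)=\inf\Big\{\alpha>0:\sum_j\exp(-\alpha^2/2s_j^2)<\infty\Big\}.$$
This quantity is monotone in the sequence and ignores finitely many terms. Moreover $\Gamma(b_js_j)=b\,\Gamma(s_j)$ if $b_j\to b\in(0,\infty)$.

\begin{lem}\label{gam}
{\rm(a)} If $u_j\ge0$ and $\sum_ju_j^4<\infty$, then $\Gamma(s_j+u_j)=\Gamma(s_j)$.\\
{\rm(b)} $\alpha_0/\rho\le\Gamma(\sigma_{n_j})\le\rho\alpha_0$.
\end{lem}
{\bf Proof.} Since $(\alpha+\epsilon)/(s+u)\ge(\alpha/s)\wedge(\epsilon/u)$ and $e^{-x}\le2/x^2$, we have for $\alpha,\epsilon>0$,
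$$\exp\big(-(\alpha+\epsilon)^2/2(s+u)^2\big)\le\exp(-\alpha^2/2s^2)+8u^4/\epsilon^4,$$
which gives (a). If $j$ is large and $n_j\le m\le n\le n_{j+1}$, then $\sigma_m^2\le(m/n)(c_n/c_m)^2\sigma_n^2\le\rho^2\sigma_n^2$, by the monotonicity of $H$ and (\ref{REG}). Thus $\sigma_{n_j}/\rho\le\sigma_n\le\rho\,\sigma_{n_{j+1}}$ on the block $n_j<n\le n_{j+1}$. The sum of $1/n$ over this block tends to $\log\rho$, and (b) follows. $\Box$\medskip

A single truncation serves for both the upper and the lower bound. Put
$$Y_{n,i}=\big(X_iI\{\|X_i\|\le c_n\}-\E XI\{\|X\|\le c_n\}\big)/c_n,\qquad T_{n,k}=\sum_{i=1}^kY_{n,i},$$
and $w_n^2=\sup_{f\in B_1^*}\E f^2(Y_{n,1})$. As $\E X=0$, the centering vector $\E XI\{\|X\|\le c_n\}/c_n$ has norm at most $\delta_n/n$. Consequently,
\begin{gather}
\PP\Big\{\max_{k\le n}\|S_k/c_n-T_{n,k}\|>\delta_n\Big\}\le n\PP\{\|X\|>c_n\}\le p_n,\label{t1}\\
\E\|T_{n,k}\|\le\E\|S_k\|/c_n+2k\delta_n/n,\label{t2}\\
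n\,\E\|Y_{n,1}\|^3\le8p_n,\qquad\sigma_n-\delta_n/\sqrt n\le\sqrt n\,w_n\le\sigma_n.\label{t3}
\end{gather}

\subsection{The upper bound}

We may suppose that $\alpha_0+\beta_0<\infty$, so that $b=\sup_m\E\|S_m\|/c_m<\infty$. By (\ref{t2}) and (\ref{RE}),
$$\sum_{m=1}^n\frac{\E\|T_{n,m}\|}m\le\sum_{m=1}^n\frac b{\sqrt{mn}}+2\delta_n\le2b+2\delta_n,$$
which is bounded. In view of (\ref{t3}), Theorem \ref{ineq} therefore applies to $T_{n_j,k}$, $k\le n_j$, with $s=s_j=\sigma_{n_j}+Cp_{n_j}^{1/4}$ for some constant $C$. Lemmas \ref{err} and \ref{gam} show that $\Gamma(s_j)\le\rho\alpha_0$.

Let $t>\rho\alpha_0$ and $\epsilon>0$. Then $\sum_j\exp(-t^2/2s_j^2)<\infty$, and in particular $s_j\to0$. By Theorem \ref{ineq} and (\ref{t1})--(\ref{t3}),
$$\PP\Big\{\max_{k\le n_j}\frac{\|S_k\|}{c_{n_j}}\ge\frac{\E\|S_{n_j}\|}{c_{n_j}}+3\delta_{n_j}+t+\epsilon\Big\}\le p_{n_j}+\epsilon^{-3}\big(s_j^3e^{-t^2/2s_j^2}+192\,p_{n_j}\big),$$
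and the right side is summable. Since $\limsup_jc_{n_j}/c_{n_{j-1}}\le\rho$ by (\ref{REG}), the Borel-Cantelli lemma gives $\Lambda\le\rho(\beta_0+t+\epsilon)$. Letting $\epsilon\downarrow0$, $t\downarrow\rho\alpha_0$ and $\rho\downarrow1$, we obtain $\Lambda\le\alpha_0+\beta_0$.

\subsection{The lower bound $\alpha_0$}

We may suppose that $\Lambda<\infty$. Fix an integer $r\ge1$ and numbers $t>\Lambda(1+\rho^{-r/2})$ and $\epsilon>0$. Put $l_j=n_j-n_{j-r}$ for $j>r$. By (\ref{RE}) we have $\limsup_jc_{n_{j-r}}/c_{n_j}\le\rho^{-r/2}$, so a.s.\ only finitely many of the events $\{\|S_{n_j}-S_{n_{j-r}}\|>tc_{n_j}\}$ occur. These events are independent when $j$ runs through a residue class modulo $r$. The second Borel-Cantelli lemma, applied in each class, yields
\be \sum_{j>r}\PP\{\|S_{l_j}\|>tc_{n_j}\}<\infty.\label{bc}\ee
For large $j$, (\ref{t3}) allows us to choose $f_j\in B_1^*$ with $(n_j\E f_j^2(Y_{n_j,1}))^{1/2}\ge\sigma_{n_j}-n_j^{-1/2}$. Now let $s_j^2=l_j\E f_j^2(Y_{n_j,1})$ be the variance of $f_j(T_{n_j,l_j})$. As $l_j/n_j\to1-\rho^{-r}$, Lemma \ref{gam} gives
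\be \Gamma(s_j)\ge(1-\rho^{-r})^{1/2}\alpha_0/\rho.\label{lowg}\ee
Take a smooth $g$ with $I\{x\ge t+2\epsilon\}\le g(x)\le I\{x>t+\epsilon\}$, and apply Lemma \ref{lind} to $-g$ and the i.i.d.\ differences $f_j(Y_{n_j,i})$, $i\le l_j$. By (\ref{t3}) and (\ref{t1}) there is a constant $C$ such that for large $j$,
$$\PP\{s_jZ\ge t+2\epsilon\}\le\E g(f_j(T_{n_j,l_j}))+Cp_{n_j}\le\PP\{\|S_{l_j}\|>tc_{n_j}\}+(C+1)p_{n_j}.$$
This is summable by (\ref{bc}) and Lemma \ref{err}. Since $\PP\{Z\ge x\}\exp((1+\epsilon)^2x^2/2)$ is bounded away from zero for $x\ge0$, it follows that $\Gamma(s_j)\le(1+\epsilon)(t+2\epsilon)$. By the choice of $t$ and $\epsilon$ and by (\ref{lowg}),
$$(1-\rho^{-r})^{1/2}\alpha_0/\rho\le\Lambda(1+\rho^{-r/2}).$$
Letting $r\to\infty$ and then $\rho\downarrow1$, we obtain $\alpha_0\le\Lambda$.

\subsection{The lower bound $\beta_0$}

Here we use a first passage argument of the kind introduced by Hoffmann-J\o rgensen (1974). For $u>0$ let $\nu$ be the first $k$ with $\|S_k\|>uc_n$, and put $\theta_n(u)=\PP\{\nu\le n\}$. Then
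$$\|S_n\|\le uc_n+\big(c_n+\|S_n-S_\nu\|\big)I\{\nu\le n\}+\sum_{i=1}^n\|X_i\|I\{\|X_i\|>c_n\}.$$
For $k\le n$ the event $\{\nu=k\}$ is independent of $S_n-S_k$, and $\E\|S_n-S_k\|\le\E\|S_n\|$ by Jensen's inequality. Taking expectations, we get
\be (1-\theta_n(u))\,\E\|S_n\|/c_n\le u+\theta_n(u)+\delta_n.\label{hj}\ee
Since $c_n\uparrow\infty$, we have $\limsup_n\max_{k\le n}\|S_k\|/c_n\le\Lambda$ a.s. Thus $\theta_n(u)\to0$ for any $u>\Lambda$, and (\ref{hj}) gives $\beta_0\le u$. Hence $\beta_0\le\Lambda$, and Theorem \ref{main} is proved. $\Box$\medskip

The same inequality relates $\beta_0$ to the hypotheses of Theorems 1--3.

\begin{lem}\label{prob}
If $\{S_n/c_n\}$ is bounded in probability, then $\beta_0<\infty$. If $S_n/c_n\stackrel{\PP}{\to}0$, then $\beta_0=0$.
\end{lem}
{\bf Proof.} Put $\pi_n(u)=\max_{k\le n}\PP\{\|S_k\|>uc_n\}$. Given that the level $2uc_n$ is first exceeded at time $k\le n$, we have $\|S_n\|>uc_n$ with probability at least $1-\pi_n(u)$. This is Ottaviani's inequality $\theta_n(2u)(1-\pi_n(u))\le\pi_n(u)$. In the first case there is a $u$ with $\pi_n(u)\le1/3$ for all $n$, whence $\theta_n(2u)\le1/2$. In the second case $\pi_n(u)\to0$, and so $\theta_n(2u)\to0$, for every $u>0$. Now apply (\ref{hj}) with $2u$ in place of $u$. $\Box$

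\section{Proofs of Theorems 1--3}

We need one property of slowly varying functions, Potter's bound (Bingham, Goldie and Teugels (1987), Theorem 1.5.6): for each $\epsilon>0$ there is an $s_\epsilon$ such that
\be h(t)/h(s)\le(1+\epsilon)(t/s)^\epsilon,\qquad s_\epsilon\le s\le t.\label{potter}\ee
It shows that $a_n=o(n)$ and that $c_n=a_n$ satisfies (\ref{REG}), while (\ref{RE}) holds because $h$ is nondecreasing. For this choice, $\sigma_n^2=H(a_n)/h(n)$ and $\alpha_0=C_0$. Also, $\sum_n\PP\{\|X\|\ge a_n\}<\infty$ if and only if $\E\Psi^{-1}(\|X\|)<\infty$.\medskip

\nin{\bf Proof of Theorems 1 and 2.} Under (\ref{mom}), both results follow at once from Theorem \ref{main} and Lemma \ref{prob}. It remains to see that (\ref{mom}) is necessary in Theorem 1. If the a.s.\ constant $\limsup_n\|S_n\|/a_n$ is finite, there is an integer $K$ such that a.s.\ $\|X_n\|<Ka_n\le\Psi(K^2n)$ eventually. By the second Borel-Cantelli lemma, $\E\Psi^{-1}(\|X\|)<\infty$, and in particular $\E\|X\|<\infty$. As $S_n/n\to0$ a.s., the strong law of large numbers gives $\E f(X)=0$ for all $f\in B^*$, that is, $\E X=0$. $\Box$\medskip

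\nin{\bf Proof of Theorem 3.} By Theorem 2, only the bounds on $C_0$ need proof. This is a computation with the series, for which we follow the lines of Einmahl and Li (2005, 2008). Let $x(t)$ be the solution of $xLLx=\Psi(t)$. It increases continuously to infinity, and $x(t)\le\Psi(t)$. By (\ref{potter}), $\log x(t)\sim\frac12\log t$, so that $\Psi(t)/x(t)=LLx(t)\sim LLt$. Substituting $x=x(t)$ in the definition of $\lambda$, we get
\be \lambda^2=\limsup_{t\to\infty}\,2(LLt)H(x(t))/h(t).\label{lam}\ee

To prove $C_0\le\lambda$, let $\lambda<\alpha<\infty$. From (\ref{lam}) and the inequality $H(a_n)\le H(x(n))+\E\|X\|^3I\{\|X\|\le a_n\}/x(n)$ we obtain for large $n$,
\be \sigma_n^2\le\frac{\lambda^2+o(1)}{2LLn}+2p_nLLn.\label{e1}\ee
Next take $t=n(LLn)^3$. Then $\Psi(t)\ge a_n(LLn)^{3/2}$, so $x(t)\ge a_n$ for large $n$. Also $h(t)\le2(LLn)^{1/2}h(n)$, by (\ref{potter}) with $\epsilon=1/6$. Hence (\ref{lam}) gives
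\be \sigma_n^2\le H(x(t))/h(n)=O\big((LLn)^{-1/2}\big).\label{e2}\ee
If $n$ is large and $p_n\le(LLn)^{-3}$, then (\ref{e1}) shows that $\exp(-\alpha^2/2\sigma_n^2)\le(Ln)^{-1-\eta}$ for a fixed $\eta>0$. For all other large $n$, (\ref{e2}) shows that $\exp(-\alpha^2/2\sigma_n^2)\le(LLn)^{-3}<p_n$. By Lemma \ref{err}, the series $\sum_nn^{-1}\exp(-\alpha^2/2\sigma_n^2)$ converges, so $C_0\le\alpha$.

For the lower bound let $0<\alpha<(1-q)^{1/2}\lambda$, and choose $0<\tau<1-q$ and $0<\mu<\lambda$ with $\alpha^2<\tau\mu^2$. Write $t'=t\exp((Lt)^\tau)$. Since $h(t')\sim h(t)$, (\ref{lam}) provides arbitrarily large $t$ such that
$$\sigma_n^2\ge H(x(t))/h(t')\ge\mu^2/(2LLt),\qquad t\le n\le t'.$$
Along these $t$,
$$\sum_{t\le n\le t'}\frac1n\exp\Big(-\frac{\alpha^2}{2\sigma_n^2}\Big)\ge(1-o(1))\,(Lt)^{\tau-\alpha^2/\mu^2}\to\infty .$$
Thus $C_0\ge\alpha$, which finishes the proof. $\Box$

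\bigskip
\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item {\sc Acosta, A. de, Kuelbs, J. and Ledoux, M.} (1983) An inequality for the law of the iterated logarithm. In: Probability in Banach Spaces IV. {\em Lecture Notes in Math.} {\bf 990}, Springer, Berlin, 1--29.
\item {\sc Bingham, N. H., Goldie, C. M. and Teugels, J. L.} (1987) {\em Regular Variation.} Cambridge University Press.
\item {\sc Eaton, M. L.} (1974) A probability inequality for linear combinations of bounded random variables. {\em Ann. Statist.} {\bf 2}, 609--614.
\item {\sc Einmahl, U.} (1993) Toward a general law of the iterated logarithm in Banach space. {\em Ann. Probab.} {\bf 21}, 2012--2045.
\item {\sc Einmahl, U. and Li, D.} (2005) Some results on two-sided LIL behavior. {\em Ann. Probab.} {\bf 33}, 1601--1624.
\item {\sc Einmahl, U. and Li, D.} (2008) Characterization of LIL behavior in Banach space. {\em Trans. Amer. Math. Soc.} {\bf 360}, 6677--6693. arXiv:math/0608687.
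\item {\sc Hoffmann-J\o rgensen, J.} (1974) Sums of independent Banach space valued random variables. {\em Studia Math.} {\bf 52}, 159--186.
\item {\sc Klein, T. and Rio, E.} (2005) Concentration around the mean for maxima of empirical processes. {\em Ann. Probab.} {\bf 33}, 1060--1077.
\item {\sc Ledoux, M. and Talagrand, M.} (1988) Characterization of the law of the iterated logarithm in Banach spaces. {\em Ann. Probab.} {\bf 16}, 1242--1264.
\item {\sc Ledoux, M. and Talagrand, M.} (1991) {\em Probability in Banach Spaces.} Springer, Berlin.
\item {\sc Lindeberg, J. W.} (1922) Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. {\em Math. Z.} {\bf 15}, 211--225.
\item {\sc Marchina, A.} (2019) About the rate function in concentration inequalities for suprema of bounded empirical processes. {\em Stochastic Process. Appl.} {\bf 129}, 3967--3980.
\item {\sc Marchina, A.} (2021) Concentration inequalities for suprema of unbounded empirical processes. {\em Ann. H. Lebesgue} {\bf 4}, 831--861.
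\item {\sc Pinelis, I.} (1994) Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. {\em Ann. Statist.} {\bf 22}, 357--368.
\item {\sc Yurinskii, V. V.} (1974) Exponential bounds for large deviations. {\em Theory Probab. Appl.} {\bf 19}, 154--155.
\end{description}

\end{document}
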